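\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\large\bf A Short Proof of Global Well-posedness for the\\
Fourth-order Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Lu and Wang that the integrable
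fourth-order nonlinear Schr\"odinger equation on the line is locally and globally
well-posed in $M^s_{2,q}$ for $s\geq\frac12$ and $2\leq q<\infty$. The local theory
rests on one bound for products of unit frequency blocks, which covers the cubic and
quintic terms together and is summed by Young's inequality. The solutions are continued
by means of a scalar Riccati equation and the conservation of mass, without
determinants, bootstrap or rescaling.
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem for the fourth-order nonlinear
Schr\"odinger equation (4NLS),
\begin{equation}\label{4NLS}
iu_t+u_{xxxx}+F(u)=0,\qquad u(x,0)=u_0(x),\qquad (x,t)\in\R\times\R,
\end{equation}
where $u$ is complex valued and
\[
F(u)=8|u|^2u_{xx}+2u^2\bar u_{xx}+6\bar u u_x^2+4u|u_x|^2+6|u|^4u .
\]
It is the next even flow after the focusing cubic NLS in the AKNS hierarchy
\cite{AKNS}, and it is invariant under $u\mapsto\lambda u(\lambda x,\lambda^4t)$. The
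combination of the two flows,
\begin{equation}\label{mixed}
iu_t+u_{xx}+2|u|^2u+\gamma\big(u_{xxxx}+F(u)\big)=0,\qquad\gamma\in\R\setminus\{0\},
\end{equation}
arises in the study of vortex filaments, optical fibers and spin chains; see the
references in \cite{CLW}.

The local theory of \eqref{mixed} in Sobolev spaces was developed by Segata
\cite{Se03,Se04} and by Huo and Jia \cite{HJ05,HJ07}, who reached $H^s$ with $s>1/2$.
Below $H^{1/2}$ the solution map is not uniformly continuous \cite{MS}. Adams \cite{Ad}
proved local well-posedness for the whole NLS hierarchy in Fourier--Lebesgue and
modulation spaces, including $M^{1/2}_{2,q}$ for the fourth-order flow, by bilinear and
trilinear refinements of the Strichartz estimates. He obtained global solutions in
Sobolev spaces from the conserved energies of Koch and Tataru \cite{KT18}. Global
well-posedness of \eqref{4NLS} in modulation spaces is due to Chen, Lu and Wang
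\cite{CLW}. Their local argument uses $U^p$--$V^p$ spaces and distinguishes more than
thirty frequency configurations. Their global argument uses the perturbation determinant
of Killip, Visan and Zhang \cite{KVZ}, together with a bootstrap and a rescaling. This is
the scheme introduced by Oh and Wang \cite{OW20,OW21} for NLS and mKdV and extended in
\cite{HKVZ}.

Let $I_n=[n-\frac12,n+\frac12)$ and let $\Box_n$ be the Fourier projection onto $I_n$.
The modulation space $M^s_{2,q}$ of Feichtinger \cite{Fe} has the norm
\[
\|f\|_{M^s_{2,q}}=\big\|\jb{n}^s\|\Box_nf\|_{L^2}\big\|_{\ell^q_n(\Z)} .
\]
Smooth cutoffs give an equivalent norm, and $M^s_{2,2}=H^s$.

Our proof is based on two observations. First, among four or six interacting frequencies
there are always two disjoint pairs whose separations are comparable to the diameter of
the whole set. Applying a bilinear estimate to these pairs gives a kernel that can be
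summed at once. Second, $M^{1/2}_{2,p}\subset L^2$ for every $p<\infty$, so the mass is
available. It makes the Riccati equation of the Lax operator uniformly close to a linear
equation, and this yields the bound
\begin{equation}\label{poisson}
\int\frac{|\hat u(\xi,t)|^2\,d\xi}{\kappa^2+(\xi-\nu)^2}
\leq3\int\frac{|\hat u_0(\xi)|^2\,d\xi}{\kappa^2+(\xi-\nu)^2},
\qquad \kappa=1+8\|u_0\|_{L^2}^2,
\end{equation}
for all $\nu$ and $t$. Since \eqref{poisson} is linear in $|\hat u|^2$ once $\kappa$ is
fixed, it can simply be summed over $\nu\in\Z$.

We prove the three theorems of \cite{CLW} in their full range. The space $Y^s_q$ is
introduced in Definition \ref{spaces}, and solutions are defined in Section
\ref{sec:local}.

\begin{thm}\label{thm1}
Let $2\leq q<\infty$ and $s\geq\frac12$. For every ball in $M^s_{2,q}$ there is an
interval $J=[-T,T]$, $T>0$, such that for $u_0$ in the ball \eqref{4NLS} has a unique
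solution in $C(J;M^s_{2,q})\cap Y^s_q(J)$, and the solution is a Lipschitz function of
$u_0$. The same holds with $Y^s_q$ replaced by the $U^2$-based space $X^s_{q,S}$ of
\cite{CLW}.
\end{thm}

\begin{thm}\label{thm2}
Suppose that $q=2$ and $-\frac12<s<1$, or that $2<q<\infty$ and $0\leq s<1-\frac1q$.
There is a nondecreasing function $C_{s,q}$ such that every solution
$u\in C(\R;H^4)$ of \eqref{4NLS}, and in particular every Schwartz solution, satisfies
\[
\sup_{t\in\R}\|u(t)\|_{M^s_{2,q}}\leq C_{s,q}\big(\|u_0\|_{M^s_{2,q}}\big).
\]
\end{thm}

The main result is the following.

\begin{thm}\label{thm3}
Let $2\leq q<\infty$ and $s\geq\frac12$. Then \eqref{4NLS} is globally well-posed in
$M^s_{2,q}$: the conclusions of Theorem \ref{thm1} hold for every $T>0$.
\end{thm}

\begin{rem}
Theorems \ref{thm1} and \ref{thm3} are proved by the end of Section \ref{sec:bounds},
and the only results quoted are the linear facts in Section \ref{sec:known}. Theorem
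\ref{thm3} needs Theorem \ref{thm2} only for $s=\frac12$, $q>2$. Section \ref{sec:rest}
completes the range of Theorem \ref{thm2} and is not used elsewhere.
\end{rem}

\begin{rem}
The ingredients have the following sources. The spaces and the Cauchy--Schwarz proof of
the bilinear estimate go back to Bourgain \cite{Bo}. Bilinear estimates on unit blocks,
summed by Young's inequality and combined with persistence of regularity, are used for
mKdV in \cite{OW21}. The derivation of conservation laws from the Riccati equation is
classical \cite{WSK}. Identity \eqref{positive} is the focusing form of an identity used
by Klaus \cite{Kl} for the defocusing NLS with non-decaying data. Bessonov and Denisov
\cite{BD} showed by inverse spectral theory that $L^2$ solutions of NLS have conserved
quantities equivalent to their negative Sobolev norms, and \eqref{poisson} is a statement
of the same kind. Shifting the spectral parameter to reach modulation norms is the idea
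of \cite{OW20}. Our contribution is the reduction of the whole proof to Lemma
\ref{blocks} and the elementary bound \eqref{poisson}.
\end{rem}

Because scaling is not used for Theorem \ref{thm3}, the proof also applies to
\eqref{mixed} with large data. The case $q=2$ below is stated in \cite{CLW}.

\begin{cor}\label{cor}
Equation \eqref{mixed} is globally well-posed in $M^s_{2,q}$ for $2\leq q<\infty$ and
$s\geq\frac12$.
\end{cor}

{\bf Notations.} We write $\jb{x}=(1+|x|^2)^{1/2}$ and $S(t)=e^{it\partial_x^4}$. The
unitary Fourier transforms in $x$ and in $(x,t)$ are $\hat u$ and $\tilde u$. Constants
in $\lesssim$ and $\sim$ may depend on the exponents $s,q,p,\sigma$. A function has
\emph{frequency $n$} if its spatial Fourier transform is supported in $I_n$.

\section{Preliminaries}

\subsection{Function spaces}

Fix $p\in(2,\infty)$. For Theorems \ref{thm1} and \ref{thm3} we take $p=q+1$; the weak
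norm $M^{1/2}_{2,p}$ will determine the time of existence. Put
\[
\eps=\frac1{10p},\qquad\beta=\frac12-\frac\eps4,\qquad b=\frac12+\frac\eps8 .
\]

\begin{defn}\label{spaces}
For $a\in\R$ let $\|u\|_{X^a}=\|\jb{\tau-\xi^4}^a\tilde u\|_{L^2_{\xi,\tau}}$. For a
compact time interval $J$, let $X^b(J)$ be the space of restrictions to $J$ with the
quotient norm, and let
\[
\|u\|_{Y(J)}=\|1_Ju\|_{X^\beta}+\|u\|_{L^\infty(J;L^2)} .
\]
Elements of $Y(J)$ are extended by zero outside $J$. The spaces $X^{s,-\beta}_q$,
$X^{s,b}_q(J)$ and $Y^s_q(J)$ have the norms
$\|\jb{n}^s\|\Box_nu\|_E\|_{\ell^q_n}$ with $E=X^{-\beta}$, $X^b(J)$ and $Y(J)$,
respectively.
\end{defn}

\subsection{Known results}\label{sec:known}

Since $\|u\|_{X^a}=\|S(-t)u\|_{H^a_tL^2_x}$, the following are facts about Sobolev spaces
in one variable; see \cite[Lemma 2.1]{GTV} and \cite[Section 2.6]{Tao}.

\begin{prop}\label{linear}
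Multiplication by $1_J$ is bounded on $X^\beta$, uniformly in $J$, and $X^b$ embeds in
the bounded continuous functions from $\R$ to $L^2$. If $0\in J\subset[-T,T]$ and
$T\leq1$, then
\[
\|S(t)f\|_{X^b(J)}\lesssim\|f\|_{L^2},\qquad
\Big\|\int_0^tS(t-t')G(t')\,dt'\Big\|_{X^b(J)}\lesssim T^{1-b-\beta}\|G\|_{X^{-\beta}} .
\]
\end{prop}

In particular, $X^{s,b}_q(J)\subset Y^s_q(J)\cap C(J;M^s_{2,q})$ for $q<\infty$.

The space $X^s_{q,S}$ of \cite{CLW} is obtained by taking $E=S(t)U^2$ in Definition
\ref{spaces}. The standard embeddings
$\dot B^{1/2}_{2,1}\subset U^2\subset\dot B^{1/2}_{2,\infty}\cap L^\infty$ for
$L^2$-valued functions of $t$ (see \cite{KT05,HHK}), together with $\beta<\frac12<b$,
give
\begin{equation}\label{sandwich}
X^{s,b}_q(J)\subset X^s_{q,S}(J)\subset Y^s_q(J).
\end{equation}
We shall prove existence and Lipschitz dependence in the smallest of these spaces and
uniqueness in the largest, so $U^2$ will not appear again.

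\section{Basic Estimates}

\begin{lem}[Bilinear estimates]\label{bilinear}
Let $u,v$ have frequencies $m,n$, and let $N=\max(\jb m,\jb n)$. Then
\begin{align}
\|uv\|_{L^2_{x,t}}&\lesssim N^{-1/2}\|u\|_{X^\beta}\|v\|_{X^\beta},\label{bi1}\\
\|uv\|_{L^2_{x,t}}&\lesssim(|m-n|N^2)^{-1/2+\eps}\|u\|_{X^\beta}\|v\|_{X^\beta}
\qquad\text{if }|m-n|\geq2.\label{bi2}
\end{align}
\end{lem}

\begin{proof}
Suppose first that $\jb{\tau-\xi^4}\leq2L_1$ on the support of $\tilde u$ and
$\jb{\tau-\xi^4}\leq2L_2$ on that of $\tilde v$. By symmetry let $1\leq L_1\leq L_2$.
The Cauchy--Schwarz inequality in the convolution $\tilde u*\tilde v$ gives
\[
\|uv\|_{L^2}\lesssim(L_1\mu)^{1/2}\|u\|_{L^2}\|v\|_{L^2},\qquad
\mu=\sup_{\xi,\tau}\big|\{\xi_1\in I_m\cap(\xi-I_n):|h(\xi_1)-\tau|\leq4L_2\}\big|,
\]
where $h(\xi_1)=\xi_1^4+\xi_2^4$ and $\xi_2=\xi-\xi_1$. Clearly $\mu\leq1$. Unless
$m=n=0$, we have $h''=12(\xi_1^2+\xi_2^2)\gtrsim N^2$. So in all cases
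$\mu\lesssim L_2^{1/2}/N$. If $|m-n|\geq2$, then
$|h'|=4|\xi_1^3-\xi_2^3|\gtrsim|m-n|N^2$, whence
\[
\mu\lesssim\min\Big(1,\frac{L_2}{|m-n|N^2}\Big)
\leq\Big(\frac{L_2}{|m-n|N^2}\Big)^{1-2\eps}.
\]
Both $L_1^{1/2}L_2^{1/4}$ and $L_1^{1/2}L_2^{1/2-\eps}$ are at most
$(L_1L_2)^{1/2-\eps/2}$. For general $u,v$, decompose dyadically in $\jb{\tau-\xi^4}$.
The sums converge because $\frac12-\frac\eps2<\beta$.
\end{proof}

\begin{lem}[Products of blocks]\label{blocks}
Let $k\in\{3,5\}$, let $v_1,\dots,v_k\in Y(J)$ have frequencies $n_1,\dots,n_k$, and let
$n_0\in\Z$. Put $N=\max_{0\leq j\leq k}\jb{n_j}$ and $D=\max_{0\leq i,j\leq k}|n_i-n_j|$.
The function $G=\Box_{n_0}(v_1\bar v_2v_3\cdots v_k)$, with alternating conjugates,
vanishes unless
\begin{equation}\label{constraint}
|n_0-n_1+n_2-\dots-n_k|\leq3,
\end{equation}
and
\[
\|G\|_{X^{-\beta}}\lesssim K\prod_{j=1}^k\|v_j\|_{Y(J)},\qquad
K=\begin{cases}N^{-1},&D<12,\\ (DN^2)^{-1+2\eps},&D\geq12.\end{cases}
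\]
\end{lem}

\begin{proof}
Condition \eqref{constraint} follows from the Fourier supports. By duality it suffices to
bound $\iint|v_0v_1\cdots v_k|\,dx\,dt$, where $v_0$ has frequency $n_0$ and
$\|v_0\|_{X^\beta}=1$. We select two disjoint pairs of factors, one of which contains
$v_0$, and put the product of each pair in $L^2_{x,t}$. If $k=5$, the two remaining
factors are estimated by Bernstein's inequality,
$\|v_j\|_{L^\infty_{x,t}}\lesssim\|v_j\|_{L^\infty_tL^2_x}$.

If $D<12$, then $\jb{n_j}\sim N$ for all $j$, and we apply \eqref{bi1} to any such pairs.

Let $D\geq12$, and list $n_0,\dots,n_k$ in increasing order as $m_0\leq\dots\leq m_k$.
There are as many plus as minus signs in \eqref{constraint}, so we may subtract $m_0$ from
every term. This gives $D=m_k-m_0\leq3+4(m_{k-1}-m_0)$. Subtracting $m_k$ instead gives
$D\leq3+4(m_k-m_1)$. Thus each of the pairs $(m_0,m_{k-1})$ and $(m_1,m_k)$ is separated
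by at least $D/6\geq2$. If $v_0$ is in neither pair, then $n_0$ is at distance at least
$D/2$ from $m_0$ or from $m_k$, and we make it the partner of that point instead. For
each resulting pair $(m,m')$ we have $N\leq\jb m+D\lesssim\max(\jb m,\jb{m'})$. Now apply
\eqref{bi2} twice.
\end{proof}

\section{Local well-posedness}\label{sec:local}

A \emph{solution} on an interval $J\ni0$ is a fixed point $u\in Y^{1/2}_p(J)$ of
\[
\Phi_{u_0}(u)=S(t)u_0+i\int_0^tS(t-t')F(u(t'))\,dt' .
\]
For rough $u$, the nonlinearity is defined by expanding every factor in blocks. The proof
of Proposition \ref{multi} shows that the resulting series for each $\Box_nF(u)$ converges
absolutely in $X^{-\beta}$. This definition is local in time, and it agrees with the
usual one when $u\in C(J;H^4)$.

\subsection{Trilinear and quintic estimates}

Each term of $F(u)$ is a multiple of $\mathcal N(u,\dots,u)$, where
$\mathcal N(v_1,\dots,v_k)$ is one of
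\[
\partial_x^{r_1}v_1\,\partial_x^{r_2}\bar v_2\,\partial_x^{r_3}v_3\quad
(k=3,\ r_1+r_2+r_3\leq2),\qquad\quad v_1\bar v_2v_3\bar v_4v_5\quad(k=5).
\]

\begin{prop}\label{multi}
For $s\geq0$ and $2\leq q<\infty$, uniformly in $J$,
\[
\|\mathcal N(v_1,\dots,v_k)\|_{X^{s,-\beta}_q}\lesssim
\sum_{j=1}^k\|v_j\|_{Y^s_q(J)}\prod_{i\neq j}\|v_i\|_{Y^{1/2}_p(J)} .
\]
\end{prop}

\begin{proof}
Let $c_j(n)=\|\Box_nv_j\|_{Y(J)}$. The derivatives cost at most $N^{5-k}$, so by Lemma
\ref{blocks} we must estimate the $\ell^q_{n_0}$ norm of
\[
\sum_{n_1,\dots,n_k}\jb{n_0}^sN^{5-k}K\prod_{j=1}^kc_j(n_j),
\]
where the sum is subject to \eqref{constraint}. The signs in \eqref{constraint} play no
further role, so after relabeling we may assume that $|n_1|\geq|n_j|$ for $j\geq2$. Then
$\jb{n_0}^s\lesssim\jb{n_1}^s$. Normalize so that $\|\jb n^sc_1\|_{\ell^q}=1$ and
$\|\jb n^{1/2}c_j\|_{\ell^p}=1$ for $j\geq2$. When $k=5$ we use
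\[
N^{5-k}\leq N^2\jb{n_4}^{-1}\jb{n_5}^{-1},\qquad
\sum_n\jb n^{-1}c_j(n)\leq\sum_n\jb n^{-3/2}\lesssim1\quad(j=4,5).
\]
Thus for both values of $k$ the relevant kernel is $N^2K$.

{\bf Case 1: $D<12$.} Here $N^2K=N\sim\jb{n_2}^{1/2}\jb{n_3}^{1/2}$, and every $n_j$
equals $n_0+O(1)$. The sum is therefore
$\lesssim\sum_{|n_1-n_0|<12}\jb{n_1}^sc_1(n_1)$, which has $\ell^q_{n_0}$ norm $O(1)$.

{\bf Case 2: $D\geq12$.} Since $N\lesssim D\jb{n_2}$ and $\jb{n_2-n_3}\lesssim D$,
\[
N^2K=D^{-1+2\eps}N^{4\eps}\lesssim\jb{n_2-n_3}^{-1+6\eps}\jb{n_2}^{4\eps}.
\]
For fixed $n_2,\dots,n_k$, condition \eqref{constraint} says that
$n_1=\pm n_0+\mathrm{const}+O(1)$, so the sum of $\jb{n_1}^sc_1(n_1)$ over $n_1$ has
$\ell^q_{n_0}$ norm $O(1)$. By Minkowski's inequality it remains to bound
\[
\sum_{n_2,n_3}\jb{n_2-n_3}^{-1+6\eps}\jb{n_2}^{4\eps}c_2(n_2)c_3(n_3)
\lesssim\|\jb n^{4\eps}c_2\|_{\ell^r}\|c_3\|_{\ell^r},\qquad\frac1r=\frac12+4\eps .
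\]
This is Young's inequality, with $\jb n^{-1+6\eps}\in\ell^{1/(1-8\eps)}$. Both norms on
the right are $O(1)$ by H\"older's inequality, because
$\frac1r-\frac1p=\frac12-6\eps<\frac12-4\eps$.
\end{proof}

\subsection{The contraction argument}

Theorem \ref{thm1} follows from \eqref{sandwich} and the next statement.

\begin{prop}\label{local}
Let $s\geq\frac12$, $2\leq q\leq p$ and $\rho>0$. There is $T=T(\rho,s,q,p)>0$ such that
every $u_0\in M^s_{2,q}$ with $\|u_0\|_{M^{1/2}_{2,p}}\leq\rho$ has a solution on
$J=[-T,T]$ with $\|u\|_{X^{s,b}_q(J)}\lesssim\|u_0\|_{M^s_{2,q}}$. The map
$u_0\mapsto u\in X^{s,b}_q(J)$ is Lipschitz on $M^s_{2,q}$-bounded sets of such data. On
any compact interval, a solution is determined by its initial value.
\end{prop}

\begin{proof}
Write $\|\cdot\|$ for the norm of $Y^s_q(J)$ and $\|\cdot\|_*$ for the weaker norm of
$Y^{1/2}_p(J)$. If $\|u\|_*,\|v\|_*\leq\rho_1$ and $T\leq1$, then Propositions
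\ref{linear} and \ref{multi} give
\begin{multline}\label{diff}
\|\Phi_f(u)-\Phi_g(v)\|_{X^{s,b}_q(J)}\lesssim\|f-g\|_{M^s_{2,q}}\\
+T^{\eps/8}(1+\rho_1)^4\Big(\|u-v\|+\big(\|u\|+\|v\|\big)\|u-v\|_*\Big).
\end{multline}
Take $\rho_1=C\rho$ with $C$ large, and then make $T^{\eps/8}(1+\rho_1)^5$ small. By
\eqref{diff} with $(s,q)=(\frac12,p)$, the map $\Phi_{u_0}$ is a contraction of the ball
$\|u\|_*\leq\rho_1$, and its fixed point is Lipschitz in $u_0$ for the weak norms. By
\eqref{diff} with $g=v=0$, the Picard iterates starting from $0$ are bounded in
$X^{s,b}_q(J)$ by a multiple of $\|u_0\|_{M^s_{2,q}}$. They converge in
$X^{1/2,b}_p(J)$, so Fatou's lemma gives the same bound for the limit. Inserting the weak
Lipschitz bound into \eqref{diff} gives the strong one.

Finally, the weak norm of a solution on a subinterval is bounded by a constant times its
weak norm on the whole interval. Hence \eqref{diff} with $(s,q)=(\frac12,p)$, applied on
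successive short subintervals, proves uniqueness.
\end{proof}

\section{Global well-posedness}

In this section an \emph{$H^4$ solution} is a solution of \eqref{4NLS} in $C(J;H^4)$. By
the equation, it also belongs to $C^1(J;L^2)$.

\subsection{Conservation laws}

For $z=\kappa-i\nu$ with $\kappa>0$ and $\nu\in\R$, consider the Riccati equation
\begin{equation}\label{riccati}
w_x+zw=u+\bar uw^2 .
\end{equation}
Let $R_z=(z+\partial_x)^{-1}$. It has symbol $(\kappa+i(\xi-\nu))^{-1}$ and convolution
kernel $e^{-zx}1_{x>0}$.

\begin{lem}\label{solve}
If $u\in L^2$ and $\kappa\geq8\|u\|_{L^2}^2$, then \eqref{riccati} has a solution
$w\in H^1$, depending smoothly on $u$, such that
\begin{gather}
\|w\|_{L^\infty}\leq\tfrac12,\qquad\|w-R_zu\|_{L^2}\leq\tfrac18\|w\|_{L^2},\label{close}\\
\Re\int\bar uw\,dx=\kappa\int\frac{|w|^2}{1+|w|^2}\,dx.\label{positive}
\end{gather}
\end{lem}

\begin{proof}
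The kernel of $R_z$ has $L^2$ norm $(2\kappa)^{-1/2}$. Hence $R_z$ maps $L^2\to L^\infty$
and $L^1\to L^2$ with norm at most $(2\kappa)^{-1/2}$, and
$(2\kappa)^{-1/2}\|u\|_{L^2}\leq\frac14$. So $w\mapsto R_z(u+\bar uw^2)$ maps the unit
ball of $L^\infty$ into the ball of radius $\frac12$, with Lipschitz constant $\frac12$.
This expression is a smooth map $L^2\times L^\infty\to H^1$ of real Banach spaces. Thus
the fixed point lies in $H^1$, and it is smooth in $u$ by the implicit function theorem.
Moreover,
\[
\|w-R_zu\|_{L^2}\leq(2\kappa)^{-1/2}\|\bar uw^2\|_{L^1}
\leq\tfrac14\|w\|_{L^\infty}\|w\|_{L^2}.
\]
Multiplying \eqref{riccati} by $\bar w$ and taking real parts gives
$\frac12(|w|^2)_x+\kappa|w|^2=(1+|w|^2)\Re(\bar uw)$. Divide by $1+|w|^2$ and integrate
to obtain \eqref{positive}.
\end{proof}

\begin{prop}[Conservation laws]\label{conserved}
If $u$ is an $H^4$ solution, then $\|u(t)\|_{L^2}$ is constant. If also $\Re z>0$ and
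$w\in C^1(J;H^1)$ solves \eqref{riccati} at each time, then $\int\bar uw\,dx$ is constant.
\end{prop}

\begin{proof}
We write out the AKNS recursion. Put
\begin{gather*}
f_0=u,\quad f_1=u_x,\quad f_2=u_{xx}+2|u|^2u,\quad f_3=u_{xxx}+6|u|^2u_x,\quad
f_4=u_{xxxx}+F(u),\\
a_0=\tfrac12,\quad a_1=0,\quad a_2=|u|^2,\quad a_3=\bar uu_x-u\bar u_x,\quad
a_4=2\Re(\bar uu_{xx})-|u_x|^2+3|u|^4 .
\end{gather*}
Then $\bar a_j=(-1)^ja_j$, and differentiation shows that for $0\leq j\leq3$
\begin{equation}\label{recursion}
f_{j+1}=\partial_xf_j+2a_{j+1}u,\qquad\partial_xa_{j+1}=\bar uf_j-(-1)^ju\bar f_j .
\end{equation}
Equation \eqref{4NLS} reads $-iu_t=f_4$. Since $a_4$ is real,
\[
\frac d{dt}\|u\|_{L^2}^2=-2\Im\int\bar uf_4=2\Im\int\bar u_xf_3
=2\Im\int\big(6|u|^2|u_x|^2-|u_{xx}|^2\big)=0 .
\]
Next let
\[
\sA=\sum_{j=0}^4a_j(-z)^{4-j},\qquad\sB=\sum_{j=0}^3f_j(-z)^{3-j},\qquad
\sC=\sum_{j=0}^3\bar f_jz^{3-j}.
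\]
The functions $\sA-z^4/2$, $\sB$ and $\sC$ lie in $H^1$. Comparing powers of $z$ and
using \eqref{recursion}, we get
\begin{equation}\label{lax}
\sA_x=\bar u\sB+u\sC,\qquad f_4=\sB_x+z\sB+2u\sA,\qquad\bar f_4=\sC_x-z\sC+2\bar u\sA .
\end{equation}
Set $W=\sB+2\sA w-\sC w^2\in H^1$. By \eqref{riccati} and \eqref{lax},
\begin{align*}
W_x+(z-2\bar uw)W&=(\sB_x+z\sB+2u\sA)+2(\sA_x-\bar u\sB-u\sC)w-(\sC_x-z\sC+2\bar u\sA)w^2\\
&=f_4-\bar f_4w^2 .
\end{align*}
Applying $-i\partial_t$ to \eqref{riccati} shows that $-iw_t$ solves the same linear
equation as $W$. Their difference is therefore a multiple of
$\exp(-zx+2\int_0^x\bar uw)$. As $\bar uw\in L^1$, this exponential is unbounded as
$x\to-\infty$, so $-iw_t=W$. Consequently
\[
-i(\bar uw)_t=\bar uW-\bar f_4w=\bar u\sB-\sC_xw+z\sC w-\bar u\sC w^2=(\sA-\sC w)_x ,
\]
and the right side has integral zero.
\end{proof}

\subsection{Global bounds in modulation spaces}\label{sec:bounds}

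\begin{lem}\label{bound}
Every $H^4$ solution satisfies \eqref{poisson}. For $2\leq q<\infty$ and
$0\leq s<1-\frac1q$, it also satisfies
\begin{equation}\label{apriori}
\|u(t)\|_{M^s_{2,q}}\lesssim\big(1+\|u_0\|_{L^2}^2\big)
\big(\|u_0\|_{M^s_{2,q}}+\|u_0\|_{L^2}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa=1+8\|u_0\|_{L^2}^2$. By conservation of mass, Lemma \ref{solve} applies at
every time and gives $w\in C^1(J;H^1)$. By Proposition \ref{conserved} and
\eqref{positive}, the quantity $Q=\int|w|^2/(1+|w|^2)\,dx$ is constant. By \eqref{close},
\[
\tfrac45\big(\tfrac89\big)^2\|R_zu(t)\|_{L^2}^2\leq Q
\leq\big(\tfrac87\big)^2\|R_zu_0\|_{L^2}^2 ,
\]
which implies \eqref{poisson}.

Let $c_m=\|\Box_mu_0\|_{L^2}$. Taking $\nu=n$ in \eqref{poisson} and using
$\jb n^{2s}\lesssim\jb m^{2s}+\jb{n-m}^{2s}$, we obtain
\[
\jb n^{2s}\|\Box_nu(t)\|_{L^2}^2\lesssim
\kappa^2\sum_m\jb{n-m}^{-2}\jb m^{2s}c_m^2+\kappa^2\sum_m\jb{n-m}^{2s-2}c_m^2 .
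\]
Take the $\ell^{q/2}_n$ norm. Since $\jb n^{-2}\in\ell^1$ and
$\jb n^{2s-2}\in\ell^{q/2}$, Young's inequality gives \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Recall that $p=q+1>2$, and let $\|u_0\|_{M^{1/2}_{2,p}}\leq\rho$. By H\"older's
inequality, $M^{1/2}_{2,p}\subset L^2$. So \eqref{apriori} shows that an $H^4$ solution
satisfies
\begin{equation}\label{weak}
\|u(t)\|_{M^{1/2}_{2,p}}\leq\rho^*:=C(1+\rho^2)\rho
\end{equation}
as long as it exists. If $u_0\in H^4$, we can therefore iterate Proposition \ref{local}
with the fixed step $T(\rho^*,4,2,p)$, and we obtain a global $H^4$ solution.

For $u_0\in M^s_{2,q}$, let $u^l$ be the global solution with data
$\sum_{|n|\leq l}\Box_nu_0$. These data converge to $u_0$ in $M^s_{2,q}$, and every $u^l$
satisfies \eqref{weak}. Let $T=T(\rho^*,s,q,p)$. Suppose that $u$ has been constructed on
$[0,jT]$ and that $u^l(jT)\to u(jT)$ in $M^s_{2,q}$, as is the case for $j=0$. Then
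$u(jT)$ satisfies \eqref{weak}. Proposition \ref{local} extends $u$ to $[0,(j+1)T]$ and
shows that $u^l\to u$ in $C([jT,(j+1)T];M^s_{2,q})$. Negative times are treated in the
same way, so $u$ is global. Uniqueness is part of Proposition \ref{local}. Lipschitz
dependence on a bounded time interval follows by composing finitely many steps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Replace $\xi^4$ by $\gamma\xi^4-\xi^2$ throughout. In Lemma \ref{bilinear}, the lower
bounds for $|h'|$ and $|h''|$ persist when $N$ is large in terms of $\gamma$, and for the
other $N$ the bound $\mu\leq1$ suffices. Proposition \ref{multi} already covers
$|u|^2u$. The equation is now $-iu_t=f_2+\gamma f_4$, and the mass is again conserved.
The identities \eqref{lax} are linear in $(\sA,\sB,\sC)$, and they hold with $f_2$ in
place of $f_4$ for the triple $(\frac12z^2+|u|^2,\ u_x-zu,\ \bar u_x+z\bar u)$. Adding
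this triple to $\gamma(\sA,\sB,\sC)$ gives Proposition \ref{conserved}. The rest of the
proof is unchanged.
\end{proof}

\subsection{The remaining global bounds}\label{sec:rest}

Estimate \eqref{apriori} proves Theorem \ref{thm2} when $q=2$ and $0\leq s<\frac12$, and
when $q>2$ and $\frac12-\frac1q<s<1-\frac1q$, because then $M^s_{2,q}\subset L^2$. For the
other exponents we follow the summation arguments of \cite{KVZ,OW20}, with
$\Re\int\bar uw$ in place of the determinant. For $z=\kappa-i\nu$ put
\[
e_\sigma(u;z)=\frac1\kappa\int\Big\langle\frac{\xi-\nu}\kappa\Big\rangle^{-2\sigma}
|\hat u(\xi)|^2\,d\xi,\qquad\text{so that}\qquad\Re\int\bar u\,R_zu\,dx=e_1(u;z).
\]

\begin{lem}\label{rough}
Let $0<\sigma<\frac12$. If $u$ is an $H^4$ solution and $\sup_{t\in J}e_\sigma(u(t);z)$ is
sufficiently small, depending only on $\sigma$, then for $t\in J$
\[
|e_1(u(t);z)-e_1(u_0;z)|\lesssim e_\sigma(u(t);z)^2+e_\sigma(u_0;z)^2 .
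\]
\end{lem}

\begin{proof}
Substitute $u=\kappa e^{i\nu x}U(\kappa x)$ and $w=e^{i\nu x}V(\kappa x)$. Then
\eqref{riccati} becomes $V=R_1(U+\bar UV^2)$, while $\int\bar uw=\int\bar UV$ and
$e_\sigma(u;z)=\|U\|_{H^{-\sigma}}^2$. The operator $R_1$ maps $H^{-\sigma}$ isometrically
onto $H^{1-\sigma}$. Since $1-\sigma>\frac12$, the space $H^{1-\sigma}$ is an algebra
whose elements multiply $H^{\pm\sigma}$ boundedly. Hence a contraction in a small ball of
$H^{1-\sigma}$ gives a solution with
$\|V-R_1U\|_{H^{1-\sigma}}\lesssim\|U\|_{H^{-\sigma}}^3$. As in Lemma \ref{solve},
$w\in C^1(J;H^1)$. Pairing with $U$ gives $\Re\int\bar uw=e_1+O(e_\sigma^2)$, and
Proposition \ref{conserved} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Three cases remain.

{\bf Case 1: $q=2$, $\frac12\leq s<1$.} Let $\kappa_0=1+8\|u_0\|_{L^2}^2$, and take $w$
from Lemma \ref{solve} with $z=\kappa=2^j\kappa_0$, $j\geq0$. On every Lebesgue space
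$R_\kappa$ has norm at most $\kappa^{-1}$. Hence $\|w\|_{L^4}\leq2\kappa^{-1}\|u\|_{L^4}$
and $|\int\bar uR_\kappa(\bar uw^2)|\leq4\kappa^{-3}\|u\|_{L^4}^4$. Therefore
\[
\|u\|_{L^2}^2-\kappa\Re\int\bar uw
=\int\frac{\xi^2|\hat u|^2}{\kappa^2+\xi^2}\,d\xi+O\big(\kappa^{-2}\|u\|_{L^4}^4\big),
\]
and the left side is conserved. Multiplying by $\kappa^{2s}$ and summing over $j$ gives
\[
\|u(t)\|_{H^s}^2\lesssim\kappa_0^{2s}\|u_0\|_{L^2}^2+\|u_0\|_{H^s}^2
+\sup_{t'}\|u(t')\|_{L^4}^4 .
\]
The last term is controlled by $H^{1/4}\subset L^4$ and \eqref{apriori}.

In the other two cases write $\|\cdot\|$ for the $M^s_{2,q}$ norm. We claim that if
$M=\sup_{t\in J}\|u(t)\|$ is sufficiently small, then
\begin{equation}\label{boot}
M\lesssim\|u_0\|+M^2 .
\end{equation}

{\bf Case 2: $q=2$, $-\frac12<s<0$.} Take $\sigma=-s$ and $z=\kappa=2^j$, $j\geq0$. Then
\[
e_\sigma(u;\kappa)\lesssim\kappa^{-1-2s}\|u\|^2,\qquad
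\sum_\kappa\kappa^{1+2s}e_1(u;\kappa)\sim\|u\|^2 .
\]
Since $\sum_\kappa\kappa^{-1-2s}<\infty$, Lemma \ref{rough} gives \eqref{boot}.

{\bf Case 3: $q>2$, $0\leq s\leq\frac12-\frac1q$.} Take $2\sigma=1-\frac1{2q}$ and
$z_n=1-in$, and let $c_m=\|\Box_mu\|_{L^2}$. Since
$\jb n^{2s}\lesssim\jb m^{2s}\jb{n-m}^{2s}$ and $2s-2<-1$, Young's inequality gives
$\|\jb n^se_1(u;z_n)^{1/2}\|_{\ell^q}\sim\|u\|$. By Lemma \ref{rough}, it suffices to
prove that
\[
\jb n^se_\sigma(u;z_n)\sim\jb n^s\sum_m\jb{n-m}^{-2\sigma}c_m^2
\]
has $\ell^q_n$ norm $O(\|u\|^2)$; this also gives the required smallness of $e_\sigma$.
For the terms with $|m|\geq|n|/2$, use $\jb n^s\lesssim\jb m^{2s}$ and Young's inequality,
noting that $\jb n^{-2\sigma}\in\ell^{q/(q-1)}$. By H\"older's inequality, the other terms
contribute at most a multiple of
\[
\jb n^{s-2\sigma}\sum_{|m|<|n|/2}c_m^2\lesssim
\jb n^{1-2\sigma-2/q-s}\log(2+|n|)\,\|u\|^2 .
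\]
The exponent is at most $-\frac3{2q}$, so this is bounded in $\ell^q_n$. Thus
\eqref{boot} holds.

By continuity, \eqref{boot} gives $\sup_t\|u(t)\|\lesssim\|u_0\|$ for small data. For
large data, pass to the solution $u^L(x,t)=L^{-1}u(x/L,t/L^4)$, with $L$ a large odd
integer. Its Fourier transform is $\hat u(L\xi,t/L^4)$, and $LI_n$ is the union of $L$
intervals $I_m$, for which $\jb n\leq\jb m\lesssim L\jb n$. Hence
$\|u^L(0)\|\lesssim L^{-1/2-s}\|u_0\|$ in Case 2 and, by H\"older's inequality,
$\|u^L(0)\|\lesssim L^{-1/q}\|u_0\|$ in Case 3. In both cases
$\|u(t)\|\lesssim L\|u^L(L^4t)\|$. Choosing $L$ in terms of $\|u_0\|$ completes the proof.
\end{proof}

\end{document}
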